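\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\per}{\mathbin{\lrcorner}}

\begin{document}

\title{\bf BV-algebras of Lie algebroids and the universal property
of the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the operators generating the
Schouten bracket of a Lie algebroid correspond to the connections on its
top exterior power, those of square zero corresponding to the flat ones.
The operator is produced by the universal property of the exterior algebra,
applied to the canonical deformation of Tamarkin and Tsygan. Its square is
controlled by two recursions. The proof uses neither differential forms
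nor local frames. Xu's explicit formulas and the duality theorem for
unimodular Poisson manifolds are then derived from it.
\end{abstract}

\section{Introduction}

BV-algebras take their name from the work of Batalin and Vilkovisky on
gauge theories \cite{BV}. They entered differential geometry through
Koszul's study of the Schouten bracket \cite{K}, and were linked to Lie
algebroids by Kosmann-Schwarzbach \cite{KS}. We begin with the definitions.
Throughout, $U,V,W$ are homogeneous elements, $u,v$ are the degrees of
$U,V$, and products are written by juxtaposition.

A {\em Gerstenhaber algebra} is a graded commutative associative algebra
with a bracket of degree $-1$ satisfying the graded Jacobi identity and
\begin{align}
[U,V]&=-(-1)^{(u-1)(v-1)}[V,U], \label{eq:skew}\\
[U,VW]&=[U,V]W+(-1)^{(u-1)v}\,V[U,W]. \label{eq:right}
\end{align}
By (\ref{eq:skew}), rule (\ref{eq:right}) can also be written as
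\begin{equation}
[UV,W]=U[V,W]+(-1)^{uv}\,V[U,W]. \label{eq:left}
\end{equation}
A {\em generator} of the bracket is an $\reals$-linear operator $D$ of
degree $-1$ such that
\begin{equation}
D(UV)=(DU)V+(-1)^u\,U\,DV+(-1)^u[U,V]. \label{eq:gen}
\end{equation}
A generator with $D^2=0$ makes the algebra {\em exact}, or a
{\em BV-algebra}.

Let $A\to M$ be a Lie algebroid of rank $n$ with anchor $a$. Put
$C=C^\infty(M)$ and $\cala^k=\Gamma(\wedge^kA)$. The letters $f,g$ denote
functions, $X,Y$ sections of $A$, and $\Lambda$ a section of $\wedge^nA$.
The Gerstenhaber algebra of $A$ is $\cala=\bigoplus_k\cala^k$, with the
wedge product and the Schouten bracket. The latter extends the bracket of
$\Gamma(A)$ and satisfies $[X,f]=a(X)f$. We write $L_X=[X,\cdot\,]$.

An {\em $A$-connection} on $\wedge^nA$ is an $\reals$-bilinear map
$(X,\Lambda)\mapsto\nabla_X\Lambda$ into $\cala^n$ with
\[
\nabla_{fX}\Lambda=f\nabla_X\Lambda,\qquad
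\nabla_X(f\Lambda)=f\nabla_X\Lambda+(a(X)f)\Lambda .
\]
Its curvature $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$
is multiplication by a function, and $\nabla$ is {\em flat} if $R=0$.

Xu proved that generators on $\cala$ are in bijection with $A$-connections
on $\wedge^nA$, and that $D^2=0$ exactly when the connection is flat
\cite[Theorem 3.8]{X}. The case $A=TM$ is due to Koszul \cite{K}. It is
easy to read off a connection from a generator. The work lies in the
opposite direction:
\begin{quote}
How can one construct $D$ so that it is automatically well defined and
automatically satisfies (\ref{eq:gen})?
\end{quote}
Our answer is to construct $1+tD$ instead, where $t$ is an odd parameter.
Equation (\ref{eq:gen}) says that $1+tD$ is an algebra homomorphism from
$\cala$ to a deformation of $\cala$, and a homomorphism out of an exterior
algebra may be prescribed freely in degree one. The resulting dictionary is
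as follows.

\begin{center}
\begin{tabular}{ccc}
Operators on $\cala$ & & Data on $A$\\ \hline\hline
homomorphisms $1+tD$ & $\leftrightarrow$ & linear maps $X\mapsto X+t\,DX$\\
generators $D$ & $\leftrightarrow$ & connections $\nabla_X=L_X-DX$\\
$D^2=0$ & $\leftrightarrow$ & $R=0$
\end{tabular}
\end{center}

The proof occupies Sections 2 and 3. Apart from the Gerstenhaber axioms,
it uses only the standard fact that $\cala$ is the exterior algebra of the
$C$-module $\Gamma(A)$. Section 4, on which the proof does not depend,
recovers the explicit formulas and the duality theorems of \cite{X}.

Several proofs are already known. Xu defines $D$ by a local formula
involving the differential $d$ of $A$, checks that it is independent of
choices, and deduces (\ref{eq:gen}) from the expression of the Schouten
bracket through $d$ and contractions. The constructions in \cite{BZ,GMM}
also pass through $d$. Huebschmann \cite{H1}, who extends the theorem to
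Lie--Rinehart algebras, defines $D$ by an alternating sum. That this sum is
well defined over $C$ rests on a computation of Rinehart \cite{R}, and
(\ref{eq:gen}) and the statement on $D^2$ need further calculations; see
also \cite{H2}. Kosmann-Schwarzbach and Monterde \cite{KSM} obtain
generators from a divergence defined on all graded derivations of the
algebra, which has to be constructed first. The correspondence is also
discussed in the recent preprint \cite{BF}.

The proof closest to ours is that of Mich\'ea and Novitchkov \cite{MN}.
They start in degree one, use (\ref{eq:gen}) as a recursive definition, and
test it against commutativity and associativity. For flatness, they show by
a double induction that $D$ is a derivation of the bracket, compute the
curvature in terms of $D^2\Lambda$, and finally pass from top degree to all
degrees. Here the universal property replaces the recursive definition, and
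two identities replace those three steps.

We borrow the following ingredients. The passage between connections and
operators in degree one (Proposition \ref{pro:conn}) appears in
\cite{X,H1,MN}. The deformation in Section 2 is due to Tamarkin and Tsygan,
who note that a given BV operator trivializes it \cite[Lemma 1.2.1]{TT}.
Equivalently, (\ref{eq:gen}) exhibits the bracket as a Hochschild
coboundary \cite{KSM,S}. The recursions in Section 3 are modelled on the
classical proof of $d^2=0$ from Cartan's formulas. The step that we have not
found in the literature is to use the deformation, together with the
freeness of $\cala$, to {\em construct} the generator.

\section{Gerstenhaber algebras and their canonical deformation}

Let $t$ be a symbol of degree one. Set $\calb^k=\cala^k\oplus t\cala^{k-1}$,
and define a product on $\calb=\bigoplus_k\calb^k$ by
\begin{equation}
(U+tU')*(V+tV')=UV+t\bigl(U'V+(-1)^uUV'+(-1)^u[U,V]\bigr).
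\label{eq:star}
\end{equation}

\begin{lem}[\cite{TT}] \label{lem:star}
$(\calb,*)$ is a graded commutative associative algebra with unit $1$.
\end{lem}

\begin{proof}
Without the bracket term, (\ref{eq:star}) is the product of the graded
commutative algebra $\cala[t]$, $t^2=0$. That term vanishes if a factor is
$1$ or lies in the ideal $t\cala$. So it suffices to check the axioms on
elements of $\cala$. Commutativity is (\ref{eq:skew}), rewritten as
$(-1)^u[U,V]=(-1)^{uv}(-1)^v[V,U]$. The coefficients of $t$ in $(U*V)*W$
and $U*(V*W)$ are $(-1)^u$ times
\[
[U,V]W+(-1)^v[UV,W]\qquad\text{and}\qquad(-1)^vU[V,W]+[U,VW].
\]
By (\ref{eq:left}) and (\ref{eq:right}), both of these equal
$[U,V]W+(-1)^vU[V,W]+(-1)^{uv+v}V[U,W]$.
\end{proof}

Following the sign convention of \cite{X}, we call an $\reals$-linear map
$\delta:\Gamma(A)\to C$ a {\em divergence} if
\begin{equation}
\delta(fX)=f\,\delta X-a(X)f. \label{eq:div}
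\end{equation}

\begin{pro} \label{pro:ext}
Restriction to $\Gamma(A)$ is a bijection from the generators on $\cala$
to the divergences.
\end{pro}

\begin{proof}
Since $\calb^0=C$ with its usual product, $*$ makes $\calb$ a graded
commutative $C$-algebra. The graded $\reals$-linear maps $\cala\to\calb$
that reduce to the identity modulo $t$ are the maps $1+tD$ with $D$ of
degree $-1$, and they all fix $C$. Comparing (\ref{eq:gen}) with
(\ref{eq:star}), we see that $D$ is a generator if and only if $1+tD$ is a
homomorphism of $C$-algebras.

Elements of $\calb^1$ have square zero. Hence, by the universal property of
$\cala=\wedge_C\Gamma(A)$, every $C$-linear map $\Gamma(A)\to\calb^1$
extends uniquely to a homomorphism of graded $C$-algebras $\cala\to\calb$.
The extension is the identity modulo $t$ if and only if it is so on
$\Gamma(A)$. Thus generators correspond, by restriction, to $C$-linear maps
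of the form $X\mapsto X+t\,\delta X$. Finally,
\[
f*(X+t\,\delta X)=fX+t\bigl(f\,\delta X-a(X)f\bigr),
\]
so such a map is $C$-linear exactly when (\ref{eq:div}) holds.
\end{proof}

\section{Exact Gerstenhaber algebras and flat connections}

We now pass from degree one to degree $n$, and then examine $D^2$.

\begin{pro} \label{pro:conn}
The formula $\nabla_X\Lambda=L_X\Lambda-(\delta X)\Lambda$ is a bijection
from the divergences to the $A$-connections on $\wedge^nA$.
\end{pro}

\begin{proof}
The operator $L_X$ obeys the Leibniz rule required of $\nabla_X$, and the
$C$-linear endomorphisms of $\cala^n$ are the multiplications by functions.
So the formula matches $\reals$-linear maps $\delta$ with
$\reals$-bilinear maps $\nabla$ obeying that rule. Since $X\Lambda=0$,
equation (\ref{eq:right}) gives
$X[f,\Lambda]=[f,X]\Lambda=-(a(X)f)\Lambda$. By (\ref{eq:left}), we get
$L_{fX}\Lambda=fL_X\Lambda-(a(X)f)\Lambda$. Therefore
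\[
\nabla_{fX}\Lambda-f\nabla_X\Lambda
=\bigl(f\,\delta X-a(X)f-\delta(fX)\bigr)\Lambda ,
\]
which vanishes identically if and only if (\ref{eq:div}) holds.
\end{proof}

Fix a generator $D$, and let $\nabla$ be the connection associated with its
divergence. The operator $S_X=L_X-DX$ acts on all of $\cala$ and equals
$\nabla_X$ on $\cala^n$. We have
\begin{align}
D(XW)&=-S_XW-X\,DW, \label{eq:c1}\\
S_X(YW)&=[X,Y]W+Y\,S_XW, \label{eq:c2}\\
S_XS_Y-S_YS_X-S_{[X,Y]}&=R(X,Y). \label{eq:c3}
\end{align}
The first two equations are (\ref{eq:gen}) and (\ref{eq:right}) with $U=X$.
For the third, the Jacobi identity $L_XL_Y-L_YL_X=L_{[X,Y]}$ shows that the
left side is multiplication by the function $D[X,Y]-a(X)DY+a(Y)DX$.
Restricting to $\cala^n$ identifies this function with $R(X,Y)$.

\begin{pro} \label{pro:flat}
$D^2=0$ if and only if $R=0$.
\end{pro}

\begin{proof}
Put $P_X=S_XD-DS_X$. Applying (\ref{eq:c1}) twice gives
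\begin{equation}
D^2(XW)=P_XW+X\,D^2W. \label{eq:r1}
\end{equation}
By (\ref{eq:c1}) and (\ref{eq:c2}),
\begin{align*}
S_XD(YW)&=-S_XS_YW-[X,Y]\,DW-Y\,S_XDW,\\
DS_X(YW)&=-S_{[X,Y]}W-[X,Y]\,DW-S_YS_XW-Y\,DS_XW.
\end{align*}
Subtracting and using (\ref{eq:c3}), we obtain
\begin{equation}
P_X(YW)=-R(X,Y)W-Y\,P_XW. \label{eq:r2}
\end{equation}
If $D^2=0$, then $P_X=0$ by (\ref{eq:r1}), and $R=0$ by (\ref{eq:r2}).
Conversely, let $R=0$. The operators $P_X$ and $D^2$ have negative degree,
so they vanish on $\cala^0$. Every element of $\cala^{k+1}$ is a sum of
products $YW$ with $W\in\cala^k$. Induction on the degree gives $P_X=0$ by
(\ref{eq:r2}), and then $D^2=0$ by (\ref{eq:r1}).
\end{proof}

\begin{thm}[Xu] \label{thm:main}
For every Lie algebroid $A$ of rank $n$, the formula
\[
\nabla_X\Lambda=-X\wedge D\Lambda
\]
is a bijection from the generators $D$ of the Gerstenhaber bracket on
$\bigoplus_k\Gamma(\wedge^kA)$ to the $A$-connections $\nabla$ on
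$\wedge^nA$. The connection is flat if and only if $D^2=0$.
\end{thm}

\begin{proof}
Combine Propositions \ref{pro:ext}, \ref{pro:conn} and \ref{pro:flat}.
The formula is (\ref{eq:c1}) with $W=\Lambda$.
\end{proof}

\section{Explicit formulas and homology}

For a form $\theta$ on $A$, define contraction by
$(\theta\per U)(\omega)=U(\theta\wedge\omega)$, as in \cite{X}. For
$U\in\cala^{n-p}$, define a $p$-form with values in $\wedge^nA$ by
\[
U^\flat(X_1,\dots,X_p)=X_1\cdots X_p\,U .
\]
The map $U\mapsto U^\flat$ is an isomorphism, with
$(\omega\per\Lambda)^\flat=\omega\otimes\Lambda$. Let $d_\nabla$ be the
covariant differential on such forms:
\begin{align*}
d_\nabla\eta(X_0,\dots,X_p)
={}&\sum_i(-1)^i\,\nabla_{X_i}\eta(\dots,\widehat{X_i},\dots)\\
&+\sum_{j<i}(-1)^{i+j}\,
\eta([X_j,X_i],\dots,\widehat{X_j},\dots,\widehat{X_i},\dots).
\end{align*}

\begin{pro} \label{pro:formulas}
Let $D$ and $\nabla$ correspond under Theorem \ref{thm:main}. For
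$U\in\cala^{n-p}$,
\[
D^2U=-R\per U\qquad\text{and}\qquad(DU)^\flat=-(-1)^p\,d_\nabla U^\flat .
\]
\end{pro}

\begin{proof}
Write $R_X=R(X,\cdot\,)$. Contraction satisfies
\[
R_X\per(YW)=R(X,Y)W-Y(R_X\per W),\qquad
R\per(XW)=R_X\per W+X(R\per W).
\]
Comparing with (\ref{eq:r2}) and (\ref{eq:r1}), we get by induction
$P_XW=-R_X\per W$, and then $D^2W=-R\per W$.

For the second formula, apply (\ref{eq:c1}) repeatedly to
$X_0\cdots X_pU$, which is zero because it has degree $n+1$. This gives
\[
(-1)^{p+1}X_0\cdots X_p\,DU
=\sum_i(-1)^iX_0\cdots X_{i-1}\,S_{X_i}(X_{i+1}\cdots X_pU).
\]
Move $S_{X_i}$ to the left using (\ref{eq:c2}). The $i$-th summand becomes
$(-1)^i$ times
\[
\nabla_{X_i}U^\flat(\dots,\widehat{X_i},\dots)+\sum_{j<i}(-1)^j\,
U^\flat([X_j,X_i],\dots,\widehat{X_j},\dots,\widehat{X_i},\dots),
\]
and so the sum is $d_\nabla U^\flat(X_0,\dots,X_p)$.
\end{proof}

For dual local frames $e_i$ of $A$ and $\alpha_i$ of $A^*$, the second
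formula reads
\[
D(\omega\per\Lambda)=-(-1)^{|\omega|}\Bigl(d\omega\per\Lambda
+\sum_i(\alpha_i\wedge\omega)\per\nabla_{e_i}\Lambda\Bigr).
\]
This is the formula that serves as the definition of $D$ in \cite{X}.

When $\nabla$ is flat, let $H_*(A,\nabla)$ be the homology of $(\cala,D)$.

\begin{thm}[\cite{X,H1}] \label{thm:dual}
If $\nabla$ is flat, then $H_k(A,\nabla)$ is isomorphic to the cohomology
of $d_\nabla$ in degree $n-k$. If $\nabla$ has a nowhere vanishing
horizontal section, then $H_k(A,\nabla)\cong H^{n-k}(A,\reals)$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:formulas}, $\flat$ intertwines $D$ and $d_\nabla$
up to sign. If $\Lambda$ is horizontal, then
$d_\nabla(\omega\otimes\Lambda)=d\omega\otimes\Lambda$.
\end{proof}

Now let $(P,\pi)$ be an orientable Poisson manifold of dimension $n$, and
let $A=T^*P$. Here $a(df)=X_f=\{f,\cdot\,\}$ and $[df,dg]=d\{f,g\}$, and
the cohomology of $A$ is the Poisson cohomology $H^*_\pi(P)$. Koszul
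\cite{K} showed that $D=i_\pi d-d\,i_\pi$ is a generator of square zero
on $\Omega^*(P)$. Its homology is the Poisson homology $H_*(P,\pi)$ of
\cite{Br}. A volume form $\Omega$ defines the modular vector field $\nu$
by $\mathcal{L}_{X_f}\Omega=\nu(f)\Omega$, and $P$ is {\em unimodular} if
$\nu$ is hamiltonian \cite{W}.

\begin{thm}[\cite{X}; see also \cite{ELW}]
An orientable unimodular Poisson manifold of dimension $n$ satisfies
$H_k(P,\pi)\cong H^{n-k}_\pi(P)$ for all $k$.
\end{thm}

\begin{proof}
The derivations $[df,\cdot\,]$ and $\mathcal{L}_{X_f}$ agree on functions
and on exact one-forms, so they are equal. Since $D(df)=0$, the connection
of $D$ satisfies $\nabla_{df}\Omega=[df,\Omega]=\nu(f)\Omega$. If
$\nu=X_h$, then
\[
\nabla_{df}(e^h\Omega)=\bigl(\{f,h\}+\{h,f\}\bigr)e^h\Omega=0
\]
for all $f$. Thus $e^h\Omega$ is horizontal, and Theorem \ref{thm:dual}
applies.
\end{proof}

\section{Discussion}

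We close with three remarks on the role of the hypotheses.

\medskip\noindent{\bf Remark 1.}
The bijection uses only (\ref{eq:skew}) and (\ref{eq:right}). The Jacobi
identity enters once, in (\ref{eq:c3}), and only with two arguments of
degree one.

\medskip\noindent{\bf Remark 2.}
Proposition \ref{pro:ext} and its proof hold for any Lie--Rinehart algebra
$(C,L)$ over a commutative ring. No division by $2$ is needed, since
$(X+tg)*(X+tg)=-t[X,X]=0$. If $L$ is finitely generated projective of
constant rank $n$, Section 3 applies as well. The same argument therefore
proves Huebschmann's extension of Theorem \ref{thm:main} \cite{H1}.

\medskip\noindent{\bf Remark 3.}
In Proposition \ref{pro:ext} it matters that $\cala$ is free. Being
generated in degrees $0$ and $1$, the hypothesis under which the extension
criterion is stated in the arXiv version of \cite{MN}, is not enough.
For $\mathfrak g=\mathfrak{sl}_2(\reals)$, consider the Gerstenhaber
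algebra $\wedge\mathfrak g/\wedge^{\geq2}\mathfrak g$. Every linear form on
$\mathfrak g$ satisfies (\ref{eq:div}). A generator, however, would give
$[X,Y]=(DX)Y-(DY)X$ for all $X,Y\in\mathfrak g$, which is impossible.

\end{document}
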